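\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\mE}{\mathcal{E}}
\newcommand*{\mI}{\mathcal{I}}
\newcommand*{\mK}{\mathcal{K}}
\newcommand*{\mT}{\mathcal{T}}
\newcommand*{\mW}{\mathcal{W}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\lam}{\lambda}
\newcommand*{\Lam}{\Lambda}
\newcommand*{\wt}{\widetilde}
\renewcommand*{\phi}{\varphi}

\begin{document}

\title{Ringel's conjecture for domestic algebras with Krull--Gabriel dimension}
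\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape of the indecomposable pure injective modules over any domestic algebra which has
Krull--Gabriel dimension. Each is finite dimensional, or generic, or differs by a finite dimensional part from a sum
of at most two Pr\"ufer or adic modules.
\end{abstract}

\maketitle

\section{Introduction}

The infinite dimensional indecomposable pure injective modules over a finite dimensional algebra are the limits of
its finite dimensional indecomposable modules. Those of finite endolength, the generic modules, are understood for
all tame algebras by work of Crawley-Boevey \cite{CB91}. The others have been described only for particular classes:
for tame hereditary algebras \cite{Pre98, Rin98}, for some self-injective algebras \cite{Bus}, and in the closures of
some tubes \cite{Gre}.

The richest known case is that of domestic string algebras. Here Puninski and Prest \cite{P-P}, completing work begun
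in \cite{B-P}, proved Ringel's conjecture \cite{Rin00} that the band modules and the modules constructed in
\cite{Rin95} from almost periodic strings are the only ones. So every infinite dimensional indecomposable pure
injective which is not generic consists of a finite dimensional piece with one or two periodic ends. Their proof
rests on the combinatorics of words. Over a general domestic algebra there are no words, and even the finite
dimensional modules have not been classified.

In this paper we show that the same description holds for every domestic algebra with Krull--Gabriel dimension.
Each generic module $G$ gives a functor $T_G$ from Kronecker modules to modules over the algebra. We prove
(Theorem \ref{main}) that any infinite dimensional, non-generic, indecomposable pure injective $N$ admits maps
$$
\bigoplus_{i=1}^m T_{G_i}U_i\longrightarrow N\longrightarrow \bigoplus_{i=1}^m T_{G_i}U_i
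$$
with finite dimensional kernels and cokernels, where $m\leq 2$ and each $U_i$ is a Pr\"ufer or adic module. On the way
we prove that a pp pair which is closed on the generic modules has bounded dimension on the indecomposable modules.

Prest has conjectured that an algebra is domestic exactly when it has Krull--Gabriel dimension. We assume both
properties and prove neither implication. His conjecture predicts that our theorem covers all domestic algebras.
The dimension is known to exist for the domestic algebras which are hereditary \cite{Gei}, strongly simply connected
\cite{Wen}, cycle-finite \cite{Sko}, standard self-injective \cite{Pas}, string \cite{LPP} or skew-gentle \cite{Sar}.
Since \cite{LPP} uses \cite{P-P}, we do not obtain a new proof for string algebras. Also, the finite dimensional
pieces depend on the algebra and we do not list them.

Our substitute for words is a Kronecker module attached to each module, whose long summands play the part of the
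periodic stretches of a string. The main work is to bound their number. We cut a module along these stretches and
show that the ways of gluing it together again are governed by an order over a ring of power series. The gluing data
are modelled on the triples of Drozd and Greuel \cite{D-G}, and the orders which occur are of the nodal kind studied in
\cite{B-D}. This part, which holds for all domestic algebras, is placed in the last two sections.

\section{Basics}

Throughout, $A$ is a finite dimensional algebra over an algebraically closed field $k$. We call an indecomposable pure
injective left module a \emph{point} (of the Ziegler spectrum). Unless its values are sheaves, a \emph{functor} is
finitely presented, that is, given by a pp pair. Its values may be modules over a second algebra, and then it
preserves pure injectivity. A linear map is \emph{Fredholm} if its kernel and cokernel are finite dimensional. A functor
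takes Fredholm homomorphisms to Fredholm maps, and the new dimensions are bounded in terms of the old.

\begin{fact}(see \cite[Chs. 4, 5, 12, 13]{Preb2})\label{pp}

(i) The finite dimensional points are dense. Each is the only point on which some simple functor is nonzero.

(ii) Let the functor $f$ be simple modulo a Serre subcategory $\mK$. There is a unique point $N$ on which $\mK$
vanishes and $f$ does not. A functor $u$ is nonzero on $N$ if and only if $f$ is a subquotient of $u$ modulo $\mK$. The
space $f(N)$ is one-dimensional over $\End(N)/\rad$, and also over the endomorphism ring of $f$ modulo $\mK$.

(iii) A module of finite endolength is a direct sum of copies of finitely many points of finite endolength. The radical
of its endomorphism ring is nilpotent. Points of finite endolength are closed.

(iv) If $A$ has Krull--Gabriel dimension then, modulo any Serre subcategory, every nonzero functor has a simple
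subquotient, and every nonempty closed set contains a point of finite endolength.
\end{fact}

Let $\PP$ be the projective line over $k$, with function field $K$. A Kronecker module $V_1\rightrightarrows V_0$ is the
same as a \emph{pencil} $V_1\otimes\OO(-1)\to V_0\otimes\OO$, and we write $\Sigma V$ for the cokernel. The functor
$\Sigma$ kills the preinjective modules $I_n$. It identifies the modules having no preinjective summand with the
quasi-coherent sheaves generated by global sections. The points for the Kronecker algebra are the $\OO(n)$ and $I_n$ with
$n\geq 0$, the regular modules $J_n(\mu)$ of length $n$ at $\mu\in\PP$, a Pr\"ufer and an adic module at each $\mu$, and
$K$. Every pure injective Kronecker module is the hull of a direct sum of these (see \cite{Pre98, Rin98}).

We write $x$ for a local parameter at the point of $\PP$ under discussion, and $V[x^c]$ for the kernel of $x^c$. An
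\emph{isogeny} between finite sums of Pr\"ufer modules is an epimorphism with finite dimensional kernel. The next fact is
read off from the dimensions of the Hom spaces and the description of the topology in \cite{Pre98, Rin98}.

\begin{fact}\label{kron}
A functor on Kronecker modules which vanishes on $K$ has bounded dimension on points. For all but finitely many $\mu$
it vanishes on the regular, Pr\"ufer and adic modules at $\mu$. A functor which vanishes on the Pr\"ufer and adic
modules at $\mu$ vanishes on $J_n(\mu)$ for large $n$.
\end{fact}

From now on $A$ is \emph{domestic}: it is tame and has only finitely many generic modules. This agrees with the usual
definition by \cite{CB91}, which also gives the following. (We have extended the lattices given there from an affine
open set to $\PP$.)

\begin{fact}(see \cite[\S\S 4, 5]{CB91})\label{cb}
Each generic module $G$ has $\End(G)=K\oplus\rad$ and is the generic fibre of a vector bundle $\mT_G$ on $\PP$ with an
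action of $A$. There is a finite set $Z\subset\PP$ such that the modules $H^0(\mT_G\otimes J_n(\mu))$, for $\mu\notin Z$,
are indecomposable and pairwise non-isomorphic, and $H^0(\mT_G\otimes -)$ preserves the almost split sequences at such
$\mu$. In each dimension all but finitely many indecomposable modules have this form.
\end{fact}

We call these modules \emph{homogeneous}. We take $Z$ nonempty, and will enlarge it finitely many times. Its ideal
sheaf is $\mI$, and $R$ is the ring of rational functions which are regular along $Z$. After a twist along $Z$ we have
$H^1(\mT_G)=0$. We omit the subscript $G$ when it is fixed.

\section{Pencils}

Let $T$ be the tensor functor from Kronecker modules to $A$-modules with $TV=H^0(\mT\otimes V)$ for every sheaf $V$
generated by global sections. It is exact on such sheaves, and $TK=G$. Put
$$
\Phi M=\bigl(\Hom(T\OO(1),M)\rightrightarrows\Hom(T\OO,M)\bigr),\qquad \Psi M=\mT^\vee\otimes_A M .
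$$
Then $\Hom_A(TV,M)=\Hom(V,\Phi M)$ and, for these sheaves $V$, $\Hom_A(M,TV)=\Hom(\Psi M,V)$.

For instance, over the Kronecker algebra itself we may take $T$ and $\Phi$ to be the identity. Over a domestic string
algebra, one should think of a long summand of $\Phi M$ as a long power of a band inside a string. Contracting and
expanding ends of infinite strings correspond to Pr\"ufer and adic summands.

Let $\mW$ be a finite set of finite dimensional indecomposable Kronecker modules. Given $V$, let $V'$ be the common
kernel of all maps to the non-preinjective members of $\mW$, and let $V''$ be the sum of the images of the preinjective
members. Put $\sigma_{\mW}V=V'/(V'\cap V'')$. This functor kills the members of $\mW$, and kills only finitely many
points. It takes any other finite dimensional point to one of the same kind, with dimension smaller by a bounded amount,
and takes an infinite dimensional point to an isomorphic submodule of finite codimension.

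\begin{lemma}\label{unit}
There is a set $\mW$ as above with the following properties, where a \emph{short} module means a direct sum of copies
of members of $\mW$.

(i) For $\mu\notin Z$ the multiplicity of $J_n(\mu)$ in $\Phi M$ equals that of $TJ_n(\mu)$ in $M$.

(ii) Let $V$ be $K$, or a regular, Pr\"ufer or adic module at a point outside $Z$. The unit $V\to\Phi_GT_GV$ is a split
monomorphism with short cokernel, and $\Phi_GT_{G'}V$ is short for $G'\neq G$.

(iii) Let $\lam\in Z$. For the adic module at $\lam$ the unit is a split monomorphism with short cokernel. For the
Pr\"ufer module $Q$ we have $\Phi TQ=Q'\oplus(\text{short})$, and the unit induces an isogeny $Q\to Q'$.

(iv) For $\lam\in Z$ and large $c$, the module $\Phi TJ_c(\lam)$ has no summand $J_n(\lam)$ with $n>c$.
\end{lemma}
\begin{proof}
Part (i) holds by adjunction, because $T$ preserves the almost split sequences concerned.

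Note that if $V$ is a summand of $\Phi TV$ then the unit splits, since any map $V\to\Phi TV$ factors through the unit.
Now $\Phi_GG'$ is a finite dimensional Kronecker module over $K$. Specializing and using (i), we see that the part with
non-constant eigenvalues is $K$ if $G'=G$, and is zero otherwise. The rest is a sum of copies of finitely many modules
defined over $k$. Let $\mW$ consist of these, and put $\sigma=\sigma_{\mW}$.

The kernel and cokernel of $\sigma V\to\sigma\Phi TV$ are functors of $V$ which vanish on $K$. So is
$\sigma\Phi_GT_{G'}V$ for $G'\neq G$. By Fact \ref{kron} we obtain (ii) after enlarging $Z$ and adding to $\mW$ the points
killed by $\sigma$.

Let $V$ be Pr\"ufer or adic at $\lam$. The map $\sigma V\to X=\sigma\Phi TV$ is Fredholm and commutes with $\End(V)$.
Hence there is a map back such that the composite is a power of $x$. Also $X$ is the sum of finitely many points and a
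module whose pencil is invertible at $\lam$. A nonzero endomorphism of $\sigma V$ can factor through such a summand only
if it is a copy of $V$. So $X$ is the sum of a copy of $V$ and a finite dimensional module. This gives (iii) after a
finite addition to $\mW$.

Finally, let $\sigma$ be defined by the enlarged $\mW$. By (iii), the fibre at $\lam$ of the cokernel of
$\sigma V\to\sigma\Phi TV$ is zero when $V$ is Pr\"ufer or adic, hence when $V=J_c(\lam)$ with $c$ large. Since $\sigma$
shortens all long regular modules at $\lam$ by the same amount, Nakayama's lemma gives (iv).
\end{proof}

We now fix $\mW$. The lemma remains true when $Z$ is enlarged, so we may assume that $Z$ supports the regular members of
$\mW$ and the torsion of $\Psi TW$ for every $W\in\mW$.

The next lemma compares the two adjoints of $T$. We will map $\Psi M$ only to sheaves which are unchanged by twisting
along $Z$, so we suppress one fixed twist of this kind from the notation.

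\begin{lemma}\label{theta}
There are a constant $s$ and a natural map $\theta:\Sigma\Phi M\to\Psi M$, for arbitrary modules $M$, with the following
properties.

(i) On the torsion subsheaves at $\lam\in Z$, the kernel and cokernel of $\theta$ are killed by $x^s$.

(ii) For $n\geq s$, $\theta$ is injective modulo torsion on the sum of the images of $\OO(n)$. Every map
$\OO(n)\to\Psi M$ agrees off $Z$ with $\theta v$ for some $v:\OO(n-s)\to\Sigma\Phi M$.

(iii) Let $U$ be a summand of $\Sigma\Phi M$ which is a module over $R$ or over a local ring of $\PP$. There is a map
$b:M\to TU$ such that $\Sigma\Phi(b)|_U$, followed by a suitable map $\Sigma\Phi TU\to U$, is multiplication by a nonzero
element of that ring whose zeros on the spectrum lie in $Z$.
\end{lemma}
\begin{proof}
Apply $\mathcal{H}om_A(-,M\otimes\OO)$ to the exact sequence
\begin{equation}\label{beil}
0\to T\OO\otimes\OO(-1)\to T\OO(1)\otimes\OO\to\mT(1)\to 0 .
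\end{equation}
The induced map is a twist of the pencil $\Phi M$. So a twist of $\Sigma\Phi M$ embeds in
$\mathcal{E}xt^1_A(\mT,M\otimes\OO)$. Computing this sheaf with the bar resolution of $\mT$, we embed it in turn in
$\mT'\otimes_AM$, where $\mT'$ is the cokernel of the dual of the first differential. In both cases the quotient is a
subsheaf of a direct sum of line bundles of bounded degree. Hence the composite embedding splits over any affine open
set, and its image contains the torsion and the images of all line bundles of high degree.

The generic fibre of $\mT'$ is the sum of a projective module and the transpose of $G$ over $A\otimes K$. Homogeneous
modules are fixed by the Auslander--Reiten translation, and isomorphism of fibres is a constructible condition. So this
transpose is $\Hom_K(G,K)$. After enlarging $Z$ there are therefore mutually inverse maps off $Z$, with poles of bounded
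order along $Z$, between $\mT'$ and $\mT^\vee\oplus(P\otimes\OO)$, where $P$ is a projective right $A$-module. Tensor with
$M$ and project to $\Psi M$ to obtain $\theta$.

Torsion sheaves, line bundles of high degree and the sheaves $U$ in (iii) have no nonzero map to a fixed twist of
$(P\otimes_AM)\otimes\OO$. This proves (i) and (ii). For (iii), the splitting above gives $\beta:\Psi M\to U$ such that
$\beta\theta|_U$ is a multiplication as stated. Let $b$ be adjoint to $\beta$, and use the naturality of $\theta$.
\end{proof}

\begin{lemma}\label{summand}
Let $N$ be a point, and let $U$ be a summand of $\Phi N$ as in Lemma \ref{unit}(ii). Then $N$ is a summand of $TU$.
\end{lemma}
\begin{proof}
Let $a:TU\to N$ be adjoint to the inclusion, and take $b$ from Lemma \ref{theta}(iii). There is no nonzero map from $U$
to $\Sigma W$ for $W$ short. So, after composing $b$ with the image under $T$ of an automorphism of $U$, we may assume that
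$\Sigma\Phi(b)|_U$ is the unit. Then $\Sigma\Phi(ab)$ is the identity on $U$, and so $1-ab$ is not invertible. Since
$\End(N)$ is local, $ab$ is invertible.
\end{proof}

\section{Main result}

The \emph{ends} of a point $N$ are the pairs $(G,U)$, where $U$ is a Pr\"ufer or adic summand of $\Phi_GN$, counted with
multiplicity.

\begin{theorem}\label{main}
Let $A$ be a domestic algebra which has Krull--Gabriel dimension. Let $N$ be an infinite dimensional indecomposable pure
injective module which is not generic. Then $N$ has either one or two ends $(G_i,U_i)$, and there are homomorphisms in
both directions between $N$ and $\bigoplus_i T_{G_i}U_i$ with finite dimensional kernels and cokernels. Furthermore
$\End(N)/\rad=k$.
\end{theorem}

Call a functor \emph{light} if it vanishes on every generic module. Let $\mW_c$ consist of the $\OO(n)$, $I_n$ and
$J_n(\lam)$ with $n\leq c$ and $\lam\in Z$, and write $\sigma_c$ for $\sigma_{\mW_c}$. Fix $c_0$ with
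$\mW\subseteq\mW_{c_0}$. For $c\geq c_0$ let $\ell_{G,\mu,c}(M)$ be the direct sum of the kernel and the cokernel of the
pencil $\sigma_c\Phi_GM$ at $\mu$. This is a light functor.

For a finite dimensional $M$, let $t_c(M)$ be the number of indecomposable summands of $\bigoplus_G\Phi_GM$ which lie
outside $\mW_c$. We will prove the following in Section \ref{S-count}.

\begin{prop}\label{decay}
For any domestic algebra there is a constant $C$ with the following property. Given $c$ and $\delta>0$ there is $c'$ such
that $t_{c'}(M)\leq\delta\, t_c(M)+C$ for every finite dimensional indecomposable $M$.
\end{prop}

For the rest of this section $A$ has Krull--Gabriel dimension. The limit in the next proof is an additive function in the
sense of \cite{CB92}.

\begin{theorem}\label{bounded}
Every light functor has bounded dimension on the finite dimensional indecomposable modules.
\end{theorem}
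\begin{proof}
Suppose that $f$ is light and unbounded. Let $g$ be the direct sum of $f$ and the $\ell_{G,\lam,c_0}$ with $\lam\in Z$.
Choose indecomposable modules $M_i$ such that $d_i=\dim g(M_i)$ tends to infinity. If $\mW_{c_1}$ contains the points
killed by $\sigma_{c_0}$, then $t_{c_1}(M_i)\leq d_i+1$.

The light functors $u$ for which $\dim u(M_i)/d_i$ is bounded form a Serre subcategory. On it, the limit $\chi(u)$ of these
ratios along a nonprincipal ultrafilter is additive. Let $\mK$ be the kernel of $\chi$. Since $\chi(g)=1$, the functor $g$
has a subquotient $f'$ which is simple modulo $\mK$. Let $N$ be the corresponding point. It is not generic, because $f'$ is
light. It is infinite dimensional, because $\mK$ contains the simple functors.

We have $\dim\ell_{G,\mu,c}(M)\leq 2t_c(M)$. By Proposition \ref{decay} there is a $c$ such that
$\chi(\ell_{G,\mu,c})<\chi(f')$ for all $G$ and $\mu$. By Fact \ref{pp}(ii) all these functors vanish on $N$. So each
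indecomposable summand of $\Phi_GN$ is $K$ or is killed by $\sigma_c$, and $K$ is excluded by Lemma \ref{summand}.

Thus $\sigma_c\Phi_G$ vanishes on $N$, though not on $G$. The closure of $N$ therefore contains no generic module. It
contains no finite dimensional point either, since those are isolated. This contradicts Fact \ref{pp}(iv).
\end{proof}

Now fix $N$ as in Theorem \ref{main}, and let $\mK$ consist of the functors which vanish on $N$.

\begin{lemma}\label{residue}
We have $\End(N)/\rad=k$, and every light functor is finite dimensional on $N$.
\end{lemma}
\begin{proof}
The points on which the factors of a given finite filtration of a functor are all nonzero form an open set. So, by
Theorem \ref{bounded} and Fact \ref{pp}(i), light functors have finite length modulo $\mK$. The generic modules form a
closed set, so some light $f$ is simple modulo $\mK$. By Fact \ref{pp}(ii), $f$ is the only composition factor that can
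occur, and it suffices to prove the first assertion.

Suppose that $t\in\End(N)$ has residue outside $k$. Then $\End(N)$ contains the field $k(t)$. Take $0\neq w\in f(N)$. Some
automorphism of $f$ modulo $\mK$ sends $w$ to $tw$. Let $\rho\subseteq f\oplus f$ represent its graph, and let $\Xi$ be the
Kronecker module valued functor $\rho\rightrightarrows f$. Both maps of $\Xi(N)$ are bijective, so $\Xi(N)$ receives no
nonzero map from a preinjective module. The $k(t)$-spans of $(w,tw)$ and $w$ form a submodule of $\Xi(N)$ isomorphic to $K$.

Now $N$ is a direct limit of finitely generated $A\otimes k(t)$-modules. So the inclusion $K\to\Xi(N)$ factors through
$\Xi(Y)$ for one such module $Y$. Over $A$ the module $Y$ has finite endolength. Since $\Xi$ is light, $\Xi(Y)$ is a direct
sum of finite dimensional modules. The image of $K$ lies in its preinjective part, and hence maps to zero in $\Xi(N)$, a
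contradiction.
\end{proof}

\begin{lemma}\label{fred}
The module $N$ has finitely many ends $(G_i,U_i)$, and there are Fredholm homomorphisms in both directions between $N$ and
$\bigoplus_iT_{G_i}U_i$. If there is more than one end, they all lie over $Z$.
\end{lemma}
\begin{proof}
Put $\Theta_G=\sigma_{c_0}\Phi_G$. If some $\Phi_GN$ has a summand $U$ as in Lemma \ref{unit}(ii), then $N$ is a summand of
$T_GU$. In that case $U$ is Pr\"ufer or adic, and is the only end. Otherwise each indecomposable summand of $\Theta_GN$
contributes to some $\ell_{G,\lam,c_0}(N)$ with $\lam\in Z$, so there are finitely many of them. In either case
$\Theta_GN$ is the sum of a finite dimensional module and $\sigma_{c_0}U_G$, where $U_G$ is the sum of the ends at $G$.

Put $X=\bigoplus_GT_GU_G$. Let $a:X\to N$ be adjoint to the inclusions, and let $b:N\to X$ be given by Lemma
\ref{theta}(iii). By Fact \ref{kron}, $\Theta_GT_{G'}U_{G'}$ is finite dimensional for $G'\neq G$, and
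$\sigma_{c_0}U_G\to\Theta_GT_GU_G$ is Fredholm. Hence $\Theta_G(a)$ is Fredholm. So is $\Theta_G(b)$: up to finite dimensional
summands it is triangular with respect to the Pr\"ufer and adic parts, and its diagonal blocks have full rank by the
choice of $b$.

Light functors are finite dimensional on $N$, and on $X$ by Fact \ref{kron}. Modulo light functors every functor has
finite length, and each simple functor is isomorphic to a component of some $\Theta_G$. So every functor takes $a$ and $b$ to
Fredholm maps. This applies in particular to the forgetful functor.
\end{proof}

\begin{lemma}\label{two}
The module $N$ has at most two ends.
\end{lemma}
\begin{proof}
Suppose that there are $m\geq 3$ ends, and write $T_i=T_{G_i}$. We will truncate the ends so as to encode $m$ flags in $k^3$.

Let $U_i'$ be the adic module if $U_i$ is Pr\"ufer, and conversely, at the same point. The point $N$ is not in the
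definable category generated by $T_iU_i'$, because $\Phi_{G_i}N$ has the summand $U_i$. So there is a light functor $f$ which
vanishes on every $T_iU'_i$ and has $f(N)=k$. By Lemma \ref{fred} we can write
$$
N=\operatorname{coker}\Bigl(Y_1\to Y_0\oplus\bigoplus T_iU_i\Bigr)
$$
with $Y_0,Y_1$ finite dimensional. We take $Y_0$ so large that some $w\in f(Y_0)$ maps to a generator of $f(N)$.

Put $U_i(j)=U_i[x^j]$ in the Pr\"ufer case and $U_i(j)=U_i/x^jU_i$ in the adic case. For large $n$, list the numbers
$(3i+1)n$, $(3i+2)n$, $(3i+3)n$ as $n_{i1},n_{i2},n_{i3}$ in such a way that there are canonical maps
$U_i(n_{i3})\to U_i(n_{i2})\to U_i(n_{i1})$. For $l\in\{1,2,3\}^m$ let $N(l)$ be the cokernel obtained by replacing each
$U_i$ by $U_i(n_{il_i})$.

More generally, let $E=k^3$ carry $m$ complete flags, the $i$th having adapted basis $e_{i1},e_{i2},e_{i3}$. Tensor the
presentation with $E$ and replace $U_i\otimes E$ by $\bigoplus_jU_i(n_{ij})\otimes e_{ij}$. Call the cokernel $M(E)$. A vector
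in the $l_i$th step of the $i$th flag, for every $i$, gives a map $N(l)\to M(E)$. A functional which kills the $(l_i-1)$st
step for every $i$ gives a map $M(E)\to N(l)$.

Take an ultraproduct over $n\to\infty$, denoted by a star. The natural map $U_i\otimes k^*\to U_i(n_{ij})^*$ is a pure
embedding. So $U_i(n_{ij})^*$ is the sum of the hull of $U_i\otimes k^*$ and a module $V_i'$ in the definable category generated
by $U_i'$. The map from $Y_1^*$ avoids the second summand. Hence
\begin{equation}\label{ultra}
N(l)^*=N^\natural\oplus\bigoplus T_iV'_i ,
\end{equation}
where $N^\natural$ contains $N\otimes k^*$ as a pure submodule and the quotient is a sum of generic modules. The same applies
to $M(E)$, for any sequence of flags. Therefore, for large $n$, the element $w$ identifies $f(N(l))$ with $k$ and $f(M(E))$
with $E$.

We claim that, for large $n$, a map $g:N(l)\to N(l')$ with $f(g)\neq0$ exists only if $l'_i\leq l_i$ for all $i$. Suppose that
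we have such a $g$ for infinitely many $n$, with $l$ and $l'$ fixed. The component $N^\natural\to N^\natural$ of $g^*$ is
bijective on $f$. Hence it is bijective on every light functor, all composition factors modulo $\mK$ being isomorphic to $f$.

Fix $G$ and $\lam\in Z$. Take $\mu\notin Z$ and $c$ so large that $\sigma_c$ kills the finite dimensional summands of
$\Phi_GN$ and of the $\Phi_GT_iU'_i$. Put $\Theta=\sigma_c\Phi_G$. By (\ref{ultra}) the pencils $\Theta N(l)$ and $\Theta N(l')$
are invertible at $\mu$, so they are torsion sheaves. Let $V=V_-\oplus V_+$ be the sum of the truncated Pr\"ufer and adic
ends at $(G,\lam)$ used for $N(l)$, and let $\bar V$ be the corresponding sum for $N(l')$. The natural map from $\sigma_cV$ to the
$\lam$-primary part of $\Theta N(l)$ has kernel and cokernel of bounded dimension, and likewise for $\bar V$. So a fixed power
of $x$ times $\Theta(g)$ induces a map $V\to\bar V$.

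The kernel and cokernel of $x$ on $\Theta$ are light functors. Thus the $N^\natural$-component of $\Theta(g^*)$ is injective on
the Pr\"ufer part at $\lam$, and is surjective modulo each power of $x$. It follows that the component $V_-\to\bar V_-$ has
kernel of bounded length, since otherwise the kernel of the ultraproduct would contain elements of every finite order.
Dually, $V_+\to\bar V_+$ has cokernel of bounded length. So, up to a bounded error, the ordered list of lengths does not
decrease from $V_-$ to $\bar V_-$, and does not increase from $V_+$ to $\bar V_+$. The claim follows from the spacing of the
$n_{ij}$.

Fix a large $n$. Consider the images of $w$ in $f(M(E))=E$ under all maps $N(l)\to M(E)$, where $l_i=j$ and the other
coordinates of $l$ are $3$. They include the $j$th step of the $i$th flag. They include nothing else, for otherwise a
functional would give a map $M(E)\to N(l')$ with $l'_i=j+1$, and the composite would contradict the claim.

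So the flags are determined up to isomorphism by the sum of those indecomposable summands of $M(E)$ on which $f$ is nonzero.
The dimension of $M(E)$ is bounded. Since $f$ is light, Facts \ref{kron} and \ref{cb} leave only finitely many possibilities
for that sum. But triples of flags in $k^3$ form a variety of dimension $9$, on which $\operatorname{PGL}_3$ has infinitely many
orbits.
\end{proof}

Since $N$ is infinite dimensional, Lemma \ref{fred} shows that it has at least one end. This completes the proof of Theorem
\ref{main}.

\begin{cor}
Over a domestic algebra with Krull--Gabriel dimension, the Ziegler closure of any point consists of that point and at most two
generic modules.
\end{cor}
\begin{proof}
We may assume that the point is $N$ as above. If $N'$ is a non-generic point of its closure, then some light functor is nonzero
on $N'$. Hence so is the simple functor $f$ of Lemma \ref{residue}, and $N'=N$ by Fact \ref{pp}(ii). If $N$ has no end at $G$ then
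$\sigma_c\Phi_GN=0$ for large $c$, so $G$ is not in the closure.
\end{proof}

\section{Orders}

This section is independent of $A$. Suppose that we have finitely many \emph{places} $i$, each with a free $k[[x]]$-module $L_i$
of rank $r$. Let $\Lam$ be a $k$-subalgebra of $\prod\End(L_i)$ which contains $x^m\prod\End(L_i)$ for some $m$. An \emph{object} $X$
is the image of an idempotent matrix over $\Lam$. It has a lattice $L_i(X)$ and a space $W_i(X)=L_i(X)[x^{-1}]$ at each place. Its
\emph{rank} is the sum of the dimensions of the $W_i(X)$. We write $\Lam(X,X')$ for the morphisms.

A \emph{frame} is a choice of an ordered basis in each $L_i^n$. Two frames are \emph{equivalent} if they differ by an element of
$\GL_n(\Lam)$ and by triangular changes of basis whose diagonals, modulo $x$, are the same at all places. (At each place we fix
whether triangular means upper or lower.) We say that $\Lam$ is \emph{discrete} if, for each $n$, there are only finitely many
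classes of frames.

A \emph{flagged object} is an object with a complete flag in each $W_i(X)$. It is a direct sum of indecomposable flagged objects.
Each of these has a local endomorphism ring, which acts through its residue field $k$ on every graded line of the lattices
modulo $x$. In forming a direct sum we may interleave the flags in any way.

\begin{lemma}\label{rank}
Let $\Lam$ be discrete. An indecomposable flagged object has rank at most $2$ and is nonzero at only one place. Those of rank $2$
occur at no more than one place. In particular $\Lam=\prod\Lam_i$, where $\Lam_i\subseteq\End(L_i)$.
\end{lemma}
\begin{proof}
Any object is a summand of some $\Lam^n$, and in each case we will add a complement with fixed flags.

Suppose that an indecomposable $E$ has three graded lines. In $E\otimes k^3$, refine the three corresponding steps by three flags
in $k^3$, refine any other steps by the first of these flags, and place the complement last. An isomorphism between two such
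flagged objects induces a matrix over $\End(E)$ whose residue carries one triple of flags to the other. There are infinitely many
triples up to isomorphism, so $\Lam$ is not discrete.

If $E$ has lines at two different places, give them the same position in the two flags. The ratio, modulo $x$, of the two frame
vectors in these lines is an invariant of the class of the frame, and it can be any element of $k^\times$. If $E$ and $E'$ have
rank $2$ and live at different places, let them occupy the same two positions. Now the quotient of the two ratios is such an
invariant.
\end{proof}

A \emph{chain} at a place is a decreasing sequence of lattices $M_j$ with $M_{j+p}=xM_j$. Its \emph{levels} are the $p$ spaces
$M_j/M_{j+1}$. The maps preserving the chain form a hereditary order $H$, whose radical $J$ consists of those which shift it.

\begin{lemma}\label{nodal}
Let $\Lam$ be discrete. At each place there is a chain with $J\subseteq\Lam_i\subseteq H$ and $\rad\Lam_i=J$. If no indecomposable
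flagged object of rank $2$ occurs at that place, then $\Lam_i=H$.
\end{lemma}
\begin{proof}
We omit $i$. A composition series of $L/xL$ gives a $\Lam$-stable chain with $\rad\Lam\subseteq J$. Among such chains choose one with
$p$ minimal. Call a flagged object \emph{tight} if every endomorphism of the underlying object which preserves the flags induced on
the levels is a scalar modulo $J$.

Let $X,X'$ be tight and $u\in J(X,X')$. In $X\oplus X'$ take the flag consisting of the flag of $X$, carried to the graph of $u$,
followed by the flag of $X'$. Modulo $J$, an idempotent $g$ preserving this flag is triangular with scalar diagonal blocks. So if
$g\neq0,1$ then, after replacing $g$ by $1-g$ if necessary, its image is the graph of $u$. Its blocks then satisfy $g_{21}=ug_{11}$
with $g_{11}$ invertible, and hence $u\in\Lam$. By Lemma \ref{rank} it follows that $J(X,X')\subseteq\Lam$ whenever the two ranks
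add up to at least $3$.

An indecomposable object is tight for any flag. If non-isomorphic indecomposables $X,X'$ occur at the same level, then $X\oplus X'$
is tight for a flag which begins with a vector having nonzero components in both at that level. Call $X$ \emph{single} if it has rank
$1$ and no other indecomposable occurs at its level. We have shown that $J(X,X')\subseteq\Lam$ for indecomposables $X,X'$, unless both
are single.

Let $X,X'$ be single and at consecutive levels. Suppose that $\Lam$ has zero image in the one-dimensional space $(J/J^2)(X,X')$. If
$X\not\cong X'$, we could delete the lattice between their levels, against the choice of $p$. If $X\cong X'$, then
$\Lam(X,X)\subseteq k+x^2k[[x]]$. Give $X^3$ the flag of columns of $1+x(E_{21}+E_{32})$. Any endomorphism preserving it is, modulo $x$,
triangular with equal diagonal entries. So this flagged object is indecomposable, contradicting Lemma \ref{rank}.

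Thus $\Lam\cap J$ maps onto $J/J^2$. Since $\Lam$ contains a power of $J$, it contains $J$. Finally, tight objects are indecomposable as
flagged objects. So, if none has rank $2$, every indecomposable object is single and $\Lam/J=H/J$.
\end{proof}

\begin{prop}\label{glue1}
Let $\Lam$ be discrete with two places, and let $\eps:W_1\to W_2$ be an isomorphism. Then $1$ is a sum of orthogonal idempotents of
$\Lam$ which commute with $\eps$ and have rank at most $2$ at each place.
\end{prop}
\begin{proof}
Identify $W_1$ with $W_2$ by $\eps$. By the two lemmas we may assume that $\Lam=\Lam_1\times H$. By the Bruhat decomposition, $L_1$ has a
basis $e_1,\dots,e_r$ adapted to the chain of $H$. That is, for some integers $n_1\geq\dots\geq n_r$, the chain consists of the sets on
which the function $\sum a_je_j\mapsto\min_j(p\,v(a_j)+n_j)$ is at least a given value, where $v$ is the valuation.

An endomorphism of $L_1$ which is upper triangular in this basis does not decrease this function, so it lies in $H$. Now use Lemma
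\ref{rank} to decompose $\Lam_1$, equipped with the flag of this basis.
\end{proof}

Next let the places be the points of $Z$. A \emph{$\Lam$-bundle} is a vector bundle $\mE$ on $\PP$, together with an object $X$ and
isomorphisms of the completions of $\mE$ with the $L_\lam(X)$. These have finite dimensional endomorphism algebras. If all $\Lam_\lam$
are hereditary, they are the vector bundles on a weighted projective line, the weights being the numbers of levels.

\begin{fact}(see \cite{G-L})\label{wpl}
On a weighted projective line with at most two weighted points, every bundle is a sum of line bundles. For the weight types $(2,2,n)$,
$(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, every indecomposable bundle has rank at most $6$.
\end{fact}

\begin{prop}\label{glue2}
Suppose that, for $X=\Lam^n$ and any fixed $\mE$, there are only finitely many $\Lam$-bundles up to isomorphism. Then the vector bundle of
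any indecomposable $\Lam$-bundle has rank at most $6$.
\end{prop}
\begin{proof}
Taking $\mE$ to be a sum of line bundles of distinct degrees, we see that $\Lam$ is discrete. So Lemmas \ref{rank} and \ref{nodal} apply.
By adding a complement, the hypothesis extends to all $X$. We may replace each $L_\lam$ by a member of its chain, because this modifies the
vector bundles by a bounded length and does not change the morphisms.

Let $X$ have rank $\rho$ at every place. Taking $\mE=\OO^\rho$ and counting dimensions, we get
\begin{equation}\label{codim}
\sum_{\lam\in Z}\operatorname{codim}\bigl(\Lam_\lam(X,X)\subseteq\End L_\lam(X)\bigr)\leq\rho^2-1 .
\end{equation}
Suppose that all $\Lam_\lam$ are hereditary. For weights at least $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, take $\rho=2,3,4,6$
respectively, and distribute $X$ equally among that many levels. The sum in (\ref{codim}) is then at least $\rho^2$. So one of the cases in
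Fact \ref{wpl} holds.

Otherwise $\Lam_\lam\neq H$ at exactly one place $\lam$, and they differ on some object of rank $2$. This object contributes at least $2$ to
(\ref{codim}), since its algebra $\Lam_\lam/J$ is a proper semisimple subalgebra of $k\times k$ or $M_2(k)$. Taking $\rho=2$, we see that at
most one other place has more than one level.

Given a $\Lam$-bundle, replace $\Lam_\lam$ by $H$. By Fact \ref{wpl} the result is a sum of line bundles, which we order by decreasing
degree. If two of them lie at the same level at $\lam$, there is a map from the later to the earlier which is an isomorphism at $\lam$.
Take the flag of partial sums at $\lam$, and decompose the resulting flagged object by orthogonal idempotents of rank at most $2$. Modulo
$J$ these come from endomorphisms of the sum of line bundles, so they lift to orthogonal idempotent endomorphisms of it. The lifts lie in
$\Lam_\lam$ at $\lam$, because $J\subseteq\Lam_\lam$. Hence they decompose the $\Lam$-bundle into summands of rank at most $2$.
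\end{proof}

\section{Counting long summands}\label{S-count}

In this section we prove Proposition \ref{decay}, without assuming that $A$ has Krull--Gabriel dimension. Fix $G$. We enlarge the constant
$s$ finitely many times, and take $c$ sufficiently large. Neither bound depends on the module $M$.

Let $M$ be finite dimensional, with $\Phi M=V\oplus V'$. Consider an exact sequence of sheaves $0\to V\to X\to Q\to0$ of one of two kinds.

(a) All terms are torsion at $\lam\in Z$, the module $Q$ is a finite sum of Pr\"ufer modules, and the sequence splits over $Q[x^c]$.
Equivalently, its class is divisible by $x^c$.

(b) $V$ is a sum of line bundles of degree greater than $c$, the sheaf $X$ is torsion-free, and $Q$ is a sum of Pr\"ufer and regular
modules at points outside $Z$.

Applying $T$ and pushing out along $TV\to M$ gives an exact sequence
$$
\xi:\quad 0\to M\to N\xrightarrow{\,p\,}TQ\to0
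$$
and a map $TX\to N$ over $TQ$. We say that $N$ is obtained by \emph{cutting} $M$.

\begin{lemma}\label{cut}
(i) We have $\Phi N=(X\oplus V')/V_0\oplus(\text{short})$. Here $V_0=0$ in case (b), and $V_0$ is regular at $\lam$ and killed by $x^s$ in
case (a).

(ii) Suppose that $M$ is indecomposable, and that $X\to Q$ splits over no nonzero summand of $Q$. If $f\in\End(Q)$ is idempotent and
$pg=T(f)p$ for some $g\in\End(N)$, then $f$ is $0$ or $1$.
\end{lemma}
\begin{proof}
(i) For $W\in\mW$, every map $\Psi TW\to Q$ lifts to $X$. In case (a) this is because $x^c$ kills $\Ext^1(\Psi TW,V)$. In case (b) the map
kills the torsion of $\Psi TW$, and the degrees in $V$ are large. So every map $TW\to TQ$ lifts to $N$. By Lemma \ref{unit},
$\Phi TQ=Q'\oplus(\text{short})$, and the short summand therefore lifts to a summand of $\Phi N$. The quotient by this summand is an extension
of $Q'$ by $\Phi M$. The module $X\oplus V'$ maps onto it, with kernel isomorphic to that of $Q\to Q'$.

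(ii) Replacing $g,f$ by $1-g,1-f$ if necessary, we may assume that $g$ is nilpotent on $M$. From $\xi\,T(f)=g\,\xi$ we get $\xi\,T(f)=0$.
Apply $\Phi$ and pull back along the unit: we find that $X\to Q$ splits over $fQ$.
\end{proof}

From now on $M$ is indecomposable and not homogeneous. By Lemma \ref{unit}(i), the regular summands of $\Phi M$ lie over $Z$.

\subsection*{Regular summands}

Fix $\lam\in Z$, and let $P(Y)$ be the torsion subsheaf of $\Psi Y$ at $\lam$. If $Q$ is Pr\"ufer at $\lam$ then, by Lemmas \ref{unit} and
\ref{theta}, $P(TQ)$ is the sum of one Pr\"ufer module and a module killed by $x^s$. Every map $\Psi TQ\to Q$ is the counit composed with the
image under $\Psi$ of an endomorphism of $TQ$. So the counit is an isomorphism on this Pr\"ufer module, and we identify $x^cP(TQ)$ with $Q$.

We will also use the following remark. Let $X\to Q$ be an epimorphism which splits over $Q[x^c]$, and whose kernel $V$ is finitely generated
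over $k[[x]]$. Then
\begin{equation}\label{lift}
\text{a map $Y\to TQ$ whose adjoint kills $x^cP(Y)$ lifts to $TX$.}
\end{equation}
Indeed, the extension class is divisible by $x^c$, so the obstruction vanishes in $\Ext^1(P(Y),V)$. The group $\Ext^1(\Psi Y,V)$ embeds in this
one, because $V$ is pure injective.

\begin{prop}\label{reg}
Let $t(c)$ be the number of summands $J_n(\lam)$ of $\Phi M$ with $n>c$. Then $t(c+2s)\leq\max\bigl(2,\frac45t(c-2s)\bigr)$.
\end{prop}
\begin{proof}
Put $r=t(c)$, which we may assume to exceed $2$. Let $V=\bigoplus J_{n_i}(\lam)$ be the sum of these summands. Let $Q$ and $Q_1$ be sums of $r$
Pr\"ufer modules, and put $X=Q_1\oplus Q[x^c]$. Map $X$ to $Q$ by $\operatorname{diag}(x^{n_i-c})$ and the inclusion. The kernel is $V$. Cut $M$
along this sequence, and let $a_0:TQ_1\to N$ be the resulting map. It has finite dimensional cokernel.

\emph{Step 1: the gluing data.} By Lemma \ref{cut}, the torsion of $\Sigma\Phi N$ at $\lam$ is the sum of $r$ Pr\"ufer modules and a module killed
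by $x^c$. By Lemma \ref{theta}(i),
$$
P':=x^cP(N)=D\oplus B ,
$$
where $D$ is a sum of $r$ Pr\"ufer modules and $x^sB=0$. The map $p$ induces $\pi=(\eps,\phi):D\oplus B\to Q$.

The same two lemmas show that $a_0$ induces an isogeny $Q_1\to D$ whose kernel, after enlarging $s$, is killed by $x^s$. Its composite with $\eps$
is $\operatorname{diag}(x^{n_i-c})$. Therefore
\begin{equation}\label{long}
\ker\eps\text{ has at least $t(c+2s)$ cyclic summands of length at least $s$.}
\end{equation}
Every map $P'\to Q_1$ is induced by a map $N\to TQ_1$. Composing with $a_0$, we see that every element of $x^s\Hom(P',D)$ is induced by an
endomorphism of $N$.

We claim that
\begin{equation}\label{socle}
\dim(\ker\pi)[x]\leq t(c-2s).
\end{equation}
The sequence $\xi$ is the pushout of $0\to T\OO_\lam^r\to TK^r\to TQ\to0$ along $\alpha x^c$, for a map $\alpha:T\OO_\lam^r\to M$. Let $N_0$ be the
pushout along $\alpha x^s$. The sheaf $\Psi T\OO_\lam$ is noetherian over $\OO\otimes\OO_\lam$. So the kernel of $\Psi T\OO_\lam\to\Psi TK$ is killed
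by $\Psi T(x^s)$, after enlarging $s$. Hence $\Psi M\to\Psi N_0$ is injective. There is a map $N\to N_0$ which is the identity on $M$ and induces
$T(x^{c-s})$ on $TQ$.

Let $z\in P(N)$ with $\pi(x^cz)=0$, and let $z_0$ be its image in $P(N_0)$. Then $x^cz$ maps to zero in $\Psi TQ$, and so does $x^sz_0$. By right
exactness of $\Psi$ both come from $\Psi M$. By the injectivity just proved, $x^cz$ comes from $x^{c-s}P(M)$. By Lemma \ref{theta}(i) this module needs
at most $t(c-2s)$ generators, which proves (\ref{socle}). In particular $B\cong\ker\pi/\ker\eps$ is finite dimensional.

Write an endomorphism of $P'$ as $g=(g_D,\delta,g_B)$, where $\delta:B\to D$. Let $\Gamma$ be the algebra of pairs $(g,f)$ such that $g$ is induced by an
endomorphism of $N$, $f\in\End(Q)$, and $f\phi=\phi g_B$. Let $\Lam$ be its image in $\End(D)\times\End(Q)$. It contains $x^s$ times this product. So
$\Lam$ is an order with two places, whose lattices are the modules of maps from the Pr\"ufer module to $D$ and to $Q$.

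\emph{Step 2: $\Lam$ is discrete.} We show that the isogenies $\eps':D^n\to Q^n$ which kill $D^n[x^s]$, and have kernel of a given length, form finitely
many $\GL_n(\Lam)$-orbits. To simplify the notation we take $n=1$; in general one replaces $N$ by $N^n$.

Choose $p':N\to TQ$ inducing $(\eps',\phi)$ on $P'$. Put $\wt N=N\oplus T(Q[x^c])$. Let $\wt p:\wt N\to TQ$ be given by $p'$ and the inclusion $\iota$, and
let $M'$ be its kernel.

Let $u:Q_1\to Q$ be the isogeny induced by $p'a_0$. Apply (\ref{lift}) to $k((x))^r\oplus Q[x^c]\to Q$, where the first component factors through $u$. We
obtain $p'a_0-T(u)=T(u)j+\iota j'$, where $j\in\End(TQ_1)$ factors through $T(k((x))^r)$. That module is a sum of copies of $G$, and $G$ is not a summand
of $TQ_1$. So $j$ is nilpotent, by Fact \ref{pp}(iii). The map $a=(a_0,-j')(1+j)^{-1}$ satisfies $\wt pa=T(u)$. It follows that $\wt p$ is surjective, and
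that $\dim M'$ is bounded in terms of the length of $\ker\eps'$.

It also follows that $0\to M'\to\wt N\to TQ\to0$ is a pushout of the image under $T$ of a sequence of kind (a), namely the one with middle term
$Q_1\oplus Q[x^c]$ and maps $u$ and the inclusion. Suppose that the torsion of $\Sigma\Phi Y$ at $\lam$ is the sum of a divisible module and one killed by
$x^c$. Then, by adjunction, every map $M'\to Y$ extends to $\wt N$. By Lemmas \ref{unit} and \ref{cut} this applies when $Y$ is $\wt N$ or is homogeneous.

By Fact \ref{cb} there are only finitely many possibilities for $M'$ up to homogeneous summands. Suppose that $\eps'$ and $\eps''$ give the same one. Then
there are maps $h:M'\to M''$ and $h':M''\to M'$ such that $1-h'h$ factors through a sum $Y$ of homogeneous modules. Extend $h$ and $h'$ to endomorphisms of
$\wt N$, with the same names. Then $1-h'h$ is the sum of a map through $Y$ and a map which factors through $\wt p$. Since $x^cP(Y)=0$ and $\eps'$ is
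divisible by $x$, the composite $h'h$ induces the identity modulo $x$ on $D$ and on $Q$.

The map $\iota$ induces zero on $x^cP$. So the component $N\to N$ of $h$, and the map induced by $h$ on $TQ$, give $g$ and $f$ with
$f(\eps',\phi)=(\eps'',\phi)g$. Since $\eps''\delta=0$, this says that $(g_D,f)\in\Lam$ and $f\eps'=\eps''g_D$. Both $g_D$ and $f$ are invertible, so $\eps'$
and $\eps''$ lie in the same orbit.

Now associate to a frame the isogeny whose matrix is $d=\operatorname{diag}(x^s,x^{2s},\dots)$. If two frames give the same isogeny, then the changes of basis
satisfy $b_2d=db_1$. So $b_1$ and $b_2$ have the same diagonal, and modulo $x^s$ they are triangular in opposite senses. Since $\Lam$ contains all multiples
of $x^s$, the frames are equivalent. Hence $\Lam$ is discrete.

\emph{Step 3: the count.} By Proposition \ref{glue1} there are at least $r/2$ nonzero orthogonal idempotents in $\Lam$ which have sum $1$, commute with
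$\eps$, and have rank at most $2$ on $Q$. The kernel of $\Gamma\to\Lam$ is finite dimensional, so they lift to orthogonal idempotents $(e,f)\in\Gamma$. Call
one of these \emph{good} if $\eps$ kills $e_DD[x^s]$ and $\phi$ is injective on $e_BB$.

By (\ref{long}), the first condition fails for at most $r-t(c+2s)$ of them. Since $\ker\eps\oplus\ker\phi\subseteq\ker\pi$, (\ref{long}) and (\ref{socle})
show that the second fails for at most $t(c-2s)-t(c+2s)$.

Suppose that $(e,f)$ is good, with $e=(e_D,\delta,e_B)$. From $e^2=e$ we get $\delta=e_D\delta+\delta e_B$ and $e_D\delta e_B=0$. Also $\eps e_D\delta=0$. Hence
$\pi e-f\pi=(0,\eps\delta e_B)$. Since $\phi$ is injective on $e_BB$, there is $w:Q\to(1-e_D)D$ with $w=wf$ and $w\phi=\delta e_B$. Put
$$
f'=f+\eps w,\qquad e'=e+(w\eps,0,0).
$$
Then $f'$ is an idempotent of the same rank as $f$, and $\pi e'=f'\pi$. The map $w\eps=w\eps e_D$ kills $D[x^s]$, so by Step 1 the map $e'$ is induced by some
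$g\in\End(N)$. By (\ref{lift}), $pg-T(f')p$ lifts to $TX$, and hence along $p$. Subtracting the lift from $g$, we contradict Lemma \ref{cut}(ii).

So no idempotent is good. Therefore $r/2\leq2\bigl(t(c-2s)-t(c+2s)\bigr)$, and the result follows because $t(c+2s)\leq r$.
\end{proof}

\subsection*{Preprojective summands}

\begin{prop}\label{proj}
Let $t(c)$ be the number of summands $\OO(n)$ of $\Phi M$ with $n>c$. Then $t(c+s)\leq\max\bigl(6,\frac67t(c-s)\bigr)$.
\end{prop}
\begin{proof}
Let $\mE$ be the sum of these summands. We may assume that its rank $r=t(c)$ exceeds $6$. Put $F=\mE\otimes R$ and $Q=F/\mE$, and cut $M$ along
$0\to\mE\to F\to Q\to0$. Let $a:TF\to N$ be the resulting map.

By Lemma \ref{cut}, $\Sigma\Phi N$ is the sum of $F$, torsion along $Z$, and line bundles of degree at most $c$. Let $B$ be the sum of the line bundles here
whose degree exceeds $c-s$. Its rank is $t(c-s)-t(c)$. Modulo torsion, $F$ and $F\oplus B$ are the sums of the images of $\OO(c+1)$ and of $\OO(c-s+1)$. So
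$\End(N)$ acts on both. Let $\Lam$ be its image in $\End_R(F)$.

\emph{Step 1: $\Lam$ contains $\mI^m\End_R(F)$ for some $m$.} Take $b:N\to TF$ from Lemma \ref{theta}(iii). The module $F$ is a direct limit of modules
$\OO(n)^r$. So, by Fact \ref{kron}, the cokernel of $\sigma_{c_0}F\to\sigma_{c_0}\Phi TF$ is finite dimensional. Hence, on some $\mI^jF$, the map
$\Sigma\Phi(b)$ is the unit composed with a map $v_0:\mI^jF\to F$. This $v_0$ is injective by the choice of $b$. For $v\in\End_R(F)$, the endomorphism $aT(v)b$
acts on $\mI^jF$ as $vv_0$. This proves the assertion, and we may pass to the completion of $\Lam$ along $Z$.

\emph{Step 2: the hypothesis of Proposition \ref{glue2} holds.} Consider the $\Lam$-bundles with object $\Lam^n$ and a fixed vector bundle $\mE'$. The
identifications along $Z$ matter only modulo $\mI^m$. After a twist at a point outside $Z$, by an amount depending only on $\mE'$, each such identification is
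induced by an embedding $\mE^n\to\mE'$. So we may suppose that $\mE^n\subseteq\mE'\subseteq F^n$, with $\mE'/\mE^n$ of fixed length.

Let $M'\subseteq N^n$ be the preimage of $T(\mE'/\mE^n)$. It has fixed dimension, and is obtained by cutting $M^n$. By Lemma \ref{cut}, the summands of $\Phi M'$
which are line bundles of degree greater than $c$ add up to $\mE'$, and $\Phi M'$ has no regular summand off $Z$. Also $N^n$ is the pushout of $M'$ along
$T\mE'\to TF^n$. Any map $\mE'\to\Phi N^n$ lands in the sum of $F^n$, the torsion along $Z$ and the preinjective part, so it extends to $F^n$. Hence every map
$M'\to N^n$ extends to $N^n$.

There are finitely many possibilities for $M'$ up to homogeneous summands. Any such summand belongs to a generic module other than $G$, so has short image under
$\Phi$. If $M'$ and $M''$ agree up to these summands, some map $M'\to M''$ therefore induces an isomorphism $\mE'\to\mE''$. Its extension to $N^n$ gives an element
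of $\GL_n(\Lam)$ which carries $\mE'$ to $\mE''$, as required.

\emph{Step 3: the count.} By Proposition \ref{glue2} there are at least $r/6$ nonzero orthogonal idempotents $e\in\Lam$ which have sum $1$, preserve $\mE$, and
have rank at most $6$. Consider the image of $\End(N)$ in $\End(F\oplus B)$. The kernel of its map to $\Lam$ is finite dimensional modulo an ideal of square zero.
So the idempotents lift to orthogonal idempotents of this image.

Call $e$ \emph{good} if all degrees in $e\mE$ exceed $c+s$ and its lift acts as zero on $(F\oplus B)/F$. At most $t(c)-t(c+s)$ idempotents fail the first condition,
and at most $t(c-s)-t(c)$ fail the second.

Suppose that $e$ is good. Let $g\in\End(N)$ induce its lift, and let $f$ be the idempotent of $Q$ induced by $e$. Let $q:\Psi N\to Q$ be adjoint to $pg-T(f)p$, and
let $\pi:\Sigma\Phi N\to Q$ be the composite of $\theta$ and the adjoint of $p$. Then $q\theta=\pi\,\Sigma\Phi(g)-f\pi$. The map $\pi$ kills the torsion. By
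naturality, its restriction to $F$ is the projection followed by an endomorphism of $Q$ which commutes with $f$. Hence $q\theta$ vanishes on $F$. Modulo torsion,
$g$ maps $F\oplus B$ into $eF$, so $(1-f)q\theta$ vanishes on $F\oplus B$.

By Serre duality $\Ext^1(\Psi N,e\mE)$ is dual to $\Hom(e\mE(2),\Psi N)$. So $fq$ lifts to $eF$ provided that it kills every map $e\mE(2)\to\Psi N$. By Lemma
\ref{theta}(ii) and the bound on the degrees, such a map agrees off $Z$ with one factoring through $F$, modulo torsion. Since $Q$ is supported off $Z$, the map $fq$
does kill it. In the same way a map $(1-e)\mE(2)\to\Psi N$ comes from $F\oplus B$, and so $(1-f)q$ lifts to $(1-e)F$.

Thus $pg-T(f)p$ lifts to $TF$, and hence along $p$. As before, this contradicts Lemma \ref{cut}(ii). So no idempotent is good, and $r/6\leq t(c-s)-t(c+s)$. The
result follows because $t(c+s)\leq r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
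A homogeneous module has $t_c\leq1$ for $c\geq c_0$. For the other modules, Propositions \ref{reg} and \ref{proj} deal with the regular and the preprojective summands.

By (\ref{beil}), the kernel of the pencil $\Phi M$ is, up to a twist, the dual of the sheaf $\Hom_k(M,k)\otimes_A\mT$. This kernel has a summand $\OO(-n)$, up to
the same twist, for each summand $I_n$ of $\Phi M$. The opposite algebra is domestic, and for it we may use twists of the bundles $\mT_G^\vee$. By Lemma
\ref{theta}(ii) for that algebra, the number of summands $I_n$ of $\Phi M$ with $n>c$ lies between the numbers of summands $\OO(n)$ with $n>c+s'$ and with $n>c-s'$
attached to $\Hom_k(M,k)$, for a constant $s'$. So Proposition \ref{proj} deals with the preinjective summands as well.

Thus, for each of the finitely many kinds of summand, raising the threshold by a fixed amount either multiplies their number by at most $6/7$ or leaves at most $6$
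of them. Iterating and adding up gives the result.
\end{proof}

\end{document}
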